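\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathcal{E}^{\epsilon}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Hypothesis Testing for Adversarial Channels with Private Randomness:
The Chernoff-Stein Exponent is Uncomputable}
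\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter chooses the inputs to one of two arbitrarily varying channels, and a
detector must decide from the outputs which of the two is present. Modak, Sangwan,
Bakshi, Dey and Prabhakaran gave single-letter Chernoff-Stein exponents for a
transmitter that is deterministic or shares randomness with the detector. They left
the case of private randomness open. We show that this case has no computable
solution: for every fixed rational bound $\eps\in(0,1)$ on the type-I error, no
algorithm can approximate the exponent from the transition probabilities. The
exponent lies between a regularized divergence $D^*$ and $D^*/(1-\eps)$. We show that
the factor $1/(1-\eps)$ is optimal for every $\eps$, so the strong converse fails. We
also show that the Shannon capacity of a graph is a special case, and that input
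blocks of every finite length may be suboptimal.
\end{abstract}

\section{Introduction}

We consider a binary hypothesis test in which each hypothesis is a finite set of
channels. At each channel use an adversary picks a member of the true set. It knows
the strategies of the transmitter and the detector, but not the outcome of the
transmitter's coin tosses. The Chernoff-Stein exponent is the best decay rate of the
type-II error when the type-I error is at most $\eps$.

Without a transmitter, the exponent is the smallest divergence between two convex sets
of distributions \cite{FS,BHLP}. Without an adversary, it is attained by repeating one
input symbol \cite{Hay}. Modak et al.\ \cite{MSBDP} studied the problem with both
parties present. They obtained single-letter formulas for deterministic transmitters
and for shared randomness (for the latter, see also \cite{BDS}). For private randomness
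they determined, building on \cite{CAVC}, when the exponent is positive, and gave a
lower bound \cite[Theorem~5]{MSBDP}. They also showed that memoryless inputs can be
suboptimal, and raised the possibility that blocks of unbounded length are needed
\cite[Remark~2]{MSBDP}. More recently, Lami \cite{Lami} proved regularized formulas
for correlated composite hypotheses. Fang et al.\ \cite{Fang} determined Stein
exponents, and in several cases strong converses, for games between a tester and a
jammer. Their tester keeps a reference system, which corresponds to shared randomness.

A single-letter formula is expected, at the least, to make its value computable
\cite{Kor}. Capacities can be uncomputable for channels with memory \cite{EP}, and
undecidability results for quantum channels appear in \cite{BMZ}. In the classical
memoryless setting, the closest results we know are the undecidability of network
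coding and conditional information inequalities \cite{Li}, and of membership in the
closed entropic cone \cite{Yas}. These concern exact decision problems and do not rule
out approximation. We rule out approximation for the private randomness exponent. Our
starting point is the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests
\cite{BCLV,BCV}, which strengthens $\mathsf{MIP}^*=\mathsf{RE}$ \cite{MIP}.

\begin{table}[h]
\centering
\begin{tabular}{lll}\toprule
Transmitter & Exponent as $\eps\to0$ & Computable\\\midrule
Shared randomness & single-letter \cite{MSBDP,BDS} & yes\\
Deterministic & single-letter \cite{MSBDP} & yes\\
Private randomness & $D^*=\sup_k D_k/k$ (Proposition~\ref{prop:reg})
 & no (Theorem~\ref{thm:main})\\\bottomrule
\end{tabular}
\end{table}

This paper contributes the following.
\begin{itemize}
\item The private randomness exponent is uncomputable, both for each fixed rational
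$\eps$ and in the limit $\eps\to0$. In fact no computable sequence of converse bounds
converges to it (Theorem~\ref{thm:main}, Section~\ref{sec:private}).
\item The logarithm of the Shannon capacity of any graph is such an exponent. For one
pair of channel sets with six input symbols, every finite block length is suboptimal
(Theorem~\ref{thm:graph}, Section~\ref{sec:block}).
\item For every $\eps$, the factor $1/(1-\eps)$ in the weak converse cannot be reduced
(Theorem~\ref{thm:sharp}, Section~\ref{sec:eps}).
\end{itemize}

\section{Problem Setup}

Logarithms are to base $2$, $h$ is the binary entropy function, and
$[n]=\{1,\dots,n\}$. A \emph{pair} $\cN$ consists of channels $W(y|x,s)$,
$s\in\mathcal S$, under $H_0$ and $\overline W(y|x,\bar s)$,
$\bar s\in\bar{\mathcal S}$, under $H_1$. All alphabets are finite. A channel or a
pair is \emph{rational} if its transition probabilities are. An input distribution $P$
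on $\cX^n$ and a state distribution $\sigma$ on $\mathcal S^n$ induce under $H_0$ the
output distribution
\[
Q_{P,\sigma}(y^n)=\sum_{x^n,s^n}P(x^n)\sigma(s^n)\prod_{i=1}^nW(y_i|x_i,s_i).
\]
We define $\bar Q_{P,\bar\sigma}$ under $H_1$ in the same way. A \emph{scheme} is a
distribution $P$ together with a detector $f:\cY^n\to[0,1]$, which gives the
probability of accepting $H_0$. Its type-I error is
$\max_\sigma Q_{P,\sigma}(1-f)$ and its type-II error is
$\max_{\bar\sigma}\bar Q_{P,\bar\sigma}(f)$. Both maxima are attained by fixed state
sequences. Let $\beta_n^\eps$ be the least type-II error of a scheme with type-I error
at most $\eps$. The private randomness exponent of \cite{MSBDP} is
\[
\Ex(\cN)=\liminf_{n\to\infty}-\tfrac1n\log\beta_n^\eps .
\]
We also put
\[
D_k(\cN)=\sup_{P\text{ on }\cX^k}\ \min_{\sigma,\bar\sigma}
D(Q_{P,\sigma}\|\bar Q_{P,\bar\sigma}),\qquad
D^*(\cN)=\sup_k D_k(\cN)/k .
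\]

\section{Private Randomness}\label{sec:private}

We begin with a routine regularized formula.

\begin{proposition}\label{prop:reg}
For every pair and every $\eps\in(0,1)$, we have $D^*\le\Ex\le D^*/(1-\eps)$. In
particular, $\lim_{\eps\to0}\Ex=D^*$.
\end{proposition}
\begin{proof}
\emph{Achievability:} Send independent blocks of length $k$, each with distribution
$P$. For a fixed state sequence the output blocks are independent, with distributions
in the closed convex set $\{Q_{P,\sigma}\}$ or $\{\bar Q_{P,\bar\sigma}\}$. By
Theorem~\ref{thm:bhlp} in Appendix~\ref{app:prelim}, the best exponent of such schemes
is $D_k/k$.

\emph{Converse:} If a scheme has errors at most $\eps$ and $\beta$, data processing
gives, for all $\sigma$ and $\bar\sigma$,
\begin{equation}\label{eq:dpi}
(1-\eps)\log(1/\beta)-1\le D(Q_{P,\sigma}\|\bar Q_{P,\bar\sigma}).
\end{equation}
The minimum of the right side is at most $D_n\le nD^*$.
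\end{proof}

Our main result says that this formula cannot be replaced by an effective one.

\begin{theorem}\label{thm:main}
Fix a rational $\eps\in(0,1)$. There is no algorithm that, given a rational pair $\cN$
and an integer $\lambda$, halts if and only if $\Ex(\cN)<\lambda$. The same is true
with $D^*$ in place of $\Ex$. Both statements remain true when restricted to pairs with
finite exponent.
\end{theorem}

Consequently no algorithm computes $\Ex$ or $D^*$ to a requested accuracy, or lists
upper bounds that converge to them. This excludes, for example, every formula that
takes finitely many maxima and minima of entropies and mutual informations over
auxiliary variables with computable cardinality bounds.

The proof passes from permutations to entropies, from entropies to $D^*$, and from
$D^*$ to $\Ex$. It uses the following class of pairs, in which the adversary under
$H_1$ must guess one part of the output, gets a second part for free, and replaces a
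third part by noise.

\begin{definition}
An \emph{entropic pair} is specified by an input alphabet and a finite set of labels.
Each label $j$ has a channel from $x$ to a triple
$(A,C,B)\in\mathcal A_j\times\mathcal C_j\times\mathcal B_j$ and a cost
$c_j\ge\log|\mathcal B_j|$. Under $H_0$ the state is a label $j$ and the output is
$(j,A,C,B)$. Under $H_1$ the state is $(j,a)$ with $a\in\mathcal A_j$, and $(A,C,B)$
is drawn in the same way. If $A=a$, the output is $(j,A,C,b)$ with probability
$2^{-c_j}$ for each $b\in\mathcal B_j$. In all remaining cases the output is $\perp$.
\end{definition}

\begin{lemma}\label{lem:formula}
For an entropic pair, $\min_{\sigma,\bar\sigma}D(Q_{P,\sigma}\|\bar Q_{P,\bar\sigma})
=\min_s v_P(s)$, where for a label sequence $s$,
\begin{equation}\label{eq:v}
v_P(s)=H(A^n)-H(B^n|A^n,C^n)+\sum_{i=1}^n c_{s_i}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p_s$ be the law of $(A^n,C^n,B^n)$ under $P$ and $s$. The output $(s,a,c,b)$ has
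probability $\sigma(s)p_s(a,c,b)$ under $H_0$ and
$\bar\sigma(s,a)p_s(a,c)2^{-\sum_ic_{s_i}}$ under $H_1$. The divergence is minimized
by $\bar\sigma(s,a)=\sigma(s)p_s(a)$, and then equals $\sum_s\sigma(s)v_P(s)$.
\end{proof}

Let $V_1,\dots,V_m$ be channels with a common input alphabet, and let $Y_j^n$ be the
output of $n$ uses of $V_j$ on a random input $X^n$. Define
\[
\cR^\circ=\Big\{\big(\tfrac1nH(Y_j^n)\big)_{j\le m}\Big\},\qquad
\cR=\text{closure of }\Big\{\big(\tfrac1nH(Y_j^n|Z)\big)_{j\le m}\Big\}.
\]
Here $n$, $X^n$ and the finite-valued variable $Z$ are arbitrary, and the channel noise
is independent of $(X^n,Z)$. Such regions are the subject of the entropy
characterization problem \cite[Chapter~15]{CK}. A \emph{box} is a set
$\prod_j[l_j,u_j]$ with all $2^{l_j}$ and $2^{u_j}$ rational. Subgroup tests and their
values are defined in Appendix~\ref{app:prelim}. The next three lemmas are proved in
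Appendices~\ref{app:perm}, \ref{app:ladder} and~\ref{app:fixed}.

\begin{lemma}\label{lem:perm}
Given a subgroup test, one can compute for each $q\ge1$ a list of rational channels and
a bounded rational polytope $\Pi_q$ with the following properties, where $\cR^\circ$
and $\cR$ refer to the $q$-th list.
(a) If the test has value $1$, then $\Pi_q$ meets $\cR^\circ$ for every $q$.
(b) If $\Pi_q$ meets $\cR$ for every $q$, then the test has value $1$.
\end{lemma}

\begin{lemma}\label{lem:ladder}
Given rational channels and a box, one can compute a rational entropic pair $\cN$ and
an integer $L\ge1$ with the following properties.
(a) If the box meets $\cR^\circ$, then $D^*(\cN)\ge L$.
(b) If $D^*(\cN)\ge L$, then the box meets $\cR$.
\end{lemma}

\begin{lemma}\label{lem:fixed}
Fix a rational $\eps\in(0,1)$. Given a rational entropic pair $\cN$ and an integer
$L\ge1$, one can compute for each $q\ge1$ a rational pair $\cN_q$ with finite exponent
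and an integer $\lambda_q$ such that $D^*(\cN)\ge L$ if and only if
$\Ex(\cN_q)\ge\lambda_q$ for every $q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Entropic pairs have finite $D^*$ by Lemma~\ref{lem:formula}. Suppose that either
algorithm exists. Then some algorithm halts on a rational entropic pair and an integer
$L\ge1$ exactly when $D^*<L$. For $\Ex$ this follows from Lemma~\ref{lem:fixed}, by
running all $q$ in parallel. Call a box \emph{certified} if this algorithm halts on
the output of Lemma~\ref{lem:ladder}. Certified boxes can be enumerated. Every
certified box misses $\cR^\circ$, and every box that misses $\cR$ is certified.

Given a Turing machine, compute its subgroup test by Theorem~\ref{thm:bclv}. Search
for a $q$ and a cover of $\Pi_q$ by finitely many rational cubes, each in the interior
of a certified box. If the machine halts, then every $\Pi_q$ meets $\cR^\circ$, and the
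search runs forever. If the machine does not halt, then some compact $\Pi_q$ misses the
closed set $\cR$, and the search succeeds. So the non-halting machines can be
enumerated, which is false.
\end{proof}

\begin{remark}
The pairs in this proof have some zero transition probabilities, and the adversary is
non-adaptive. We do not prove the theorem for strictly positive channels or for
adaptive adversaries. The same proof shows that $\cR$ itself cannot be computed to a
requested Hausdorff accuracy.
\end{remark}

\section{On the Role of the Block Length}\label{sec:block}

This section and the next use a simpler class of pairs. A \emph{forging pair} is given
by numbers $K_j(x,x')\in[0,1]$, for $j\in\mathcal S$ and $x,x'\in\cX$. Under $H_0$ the
state is $j$ and the output is $(j,x)$. Under $H_1$ the state is $(j,x')$, and the
output is $(j,x')$ with probability $K_j(x,x')$ and $\perp$ otherwise. For sequences
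$s$ and $x'$, put
\[
g_P(s,x')=\sum_{x\in\cX^n}P(x)\prod_iK_{s_i}(x_i,x_i').
\]
Then $\bar Q_{P,\bar\sigma}(s,x')=\bar\sigma(s,x')g_P(s,x')$. We may assume that the
detector rejects whenever it sees $\perp$, so its type-II error is
$\max_{s,x'}f(s,x')g_P(s,x')$. Minimizing the divergence over $\bar\sigma$ gives
\begin{equation}\label{eq:forge}
D_n=\sup_P\min_s\E\big[-\log g_P(s,X^n)\big],\qquad X^n\sim P .
\end{equation}

Let $G$ be a graph, $\alpha(G)$ its independence number, $G^n$ its $n$-th strong power,
and $\Theta(G)=\sup_n\alpha(G^n)^{1/n}$ its Shannon capacity. Write $N[x]$ for the
closed neighborhood of a vertex. We use the weighted Caro--Wei inequality: for a random
vertex $X\sim P$,
\begin{equation}\label{eq:cw}
\E\big[1/P(N[X])\big]\le\alpha(G).
\end{equation}
To see this, give each vertex $x$ an independent exponential clock of rate $P(x)$. The
vertices that ring before all their neighbors form an independent set, whose expected
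size is the left side.

\begin{theorem}\label{thm:graph}
Let $\cN_G$ be the forging pair with one state under $H_0$, whose inputs are the
vertices of $G$ and with $K(x,x')=1\{x\in N[x']\}$. Then
$D_n=\log\alpha(G^n)$ and $\beta_n^\eps=(1-\eps)/\alpha(G^n)$ for all $n$ and $\eps$.
Hence $\Ex(\cN_G)=\log\Theta(G)$.
\end{theorem}
\begin{proof}
\emph{Achievability:} Take $P$ uniform on a largest independent set of $G^n$, and let
$f$ be $1-\eps$ times the indicator of this set.

\emph{Converse:} Here $g_P(x')=P(N[x'])$ in $G^n$. Jensen's inequality,
\eqref{eq:forge} and \eqref{eq:cw} give $D_n\le\log\alpha(G^n)$. A scheme with errors
at most $\eps$ and $\beta$ satisfies
$1-\eps\le\E f(X^n)\le\beta\,\E[1/g_P(X^n)]\le\beta\,\alpha(G^n)$.
\end{proof}

\begin{example}
Let $G$ be the five-cycle $C_5$ together with an isolated vertex. Then
$\alpha(G^n)=\sum_l\binom nl\alpha(C_5^l)$, and
$5^{(l-1)/2}\le\alpha(C_5^l)\le5^{l/2}$ by \cite{Lov}. Thus
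$\Ex(\cN_G)=\log(1+\sqrt5)$. Since $(1+\sqrt5)^k$ is never an integer,
$D_k/k<\Ex$ for every $k$. So i.i.d.\ blocks of every fixed length are suboptimal,
which confirms the possibility raised in \cite[Remark~2]{MSBDP}.
\end{example}

\section{On the Role of the Type-I Error}\label{sec:eps}

\begin{theorem}\label{thm:sharp}
For every $\eps\in(0,1)$, the supremum of $\Ex/D^*$ over pairs with $0<D^*<\infty$ is
$1/(1-\eps)$.
\end{theorem}

The example uses several edge-disjoint graphs of small Shannon capacity, in the manner
of Alon \cite{Alon} and Alon and Lubetzky \cite{AL}, together with the rank bound of
Haemers \cite{Hae}.

\begin{proof}
Proposition~\ref{prop:reg} gives the upper bound. Fix $\eta\in(0,1)$ and integers
$d<q$ with $d/q\ge1-\eps$. By Bertrand's postulate, there are primes
$p_1<\dots<p_q\le2^qp_1$ with $p_1$ arbitrarily large. Put $r=p_1^2$ and
$\lambda=\lfloor\eta r/4\rfloor$. Let $G_j$ be the graph on $\{0,1\}\times\{0,1\}^r$ in
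which distinct vertices $(e,v)$ and $(e',v')$ are adjacent if $e=e'$ and $p_j$ divides
the Hamming distance $d_H(v,v')$. Identify $[q]$ with $\Z_q$. Consider the forging pair
with states $j\in\Z_q$, inputs $(k,e,v)$ with $k\in\Z_q$, and
\[
K_j\big((k,e,v),(k',e',v')\big)=
1\{(e,v)\in N_{G_j}[(e',v')]\}\cdot 2^{-\lambda\,1\{j-k'\in[d]\}} .
\]

\emph{Upper bound on $D^*$:} Over $\mathbb F_{p_j}$, the closed adjacency matrix of
$G_j$ has entries $1\{e=e'\}\,(1-d_H(v,v')^{p_j-1})$. The second factor is a polynomial
in $v$ of degree less than $p_j$. So the rank is at most $2^\rho$, where
$\rho=1+p_q\log(r+1)$. An independent set of $G_j^n$ indexes an identity submatrix of
the $n$-th tensor power, so $\alpha(G_j^n)\le2^{n\rho}$. By \eqref{eq:cw}, the constant
state sequence $j^n$ gives
\[
\E[-\log g_P]\le\lambda\,\E\big|\{i:j-k_i\in[d]\}\big|+n\rho .
\]
Averaging over $j$ in \eqref{eq:forge} yields $D^*\le\lambda d/q+\rho$.

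\emph{Lower bound on $\Ex$:} Let $n$ be large and even. (For odd $n$, ignore one
channel use.) The transmitter picks $k$ uniformly and repeats it. It picks a matching
uniformly from the list in Lemma~\ref{lem:match}, with $\delta=\min\{\eps,\eta/2\}$,
and writes its index in the bits $e^n$. For each edge of the matching, it sends an
independent uniform $v$ at both ends. The detector accepts if it sees no $\perp$ and
$g_P\le2^{-(1-\eta)\lambda n}$. The type-II error is then at most
$2^{-(1-\eta)\lambda n}$.

Fix a state sequence under $H_0$. If some state $j$ has frequency at least $1-\eta$,
the detector accepts whenever $j-k\in[d]$, which has probability $d/q\ge1-\eps$.
Otherwise, with probability at least $1-\eps$, at least $\eta n/4$ edges see two
different states $j\ne j'$. Any input that contributes to $g_P$ uses the same matching
as the transmitted one. It also has the same $v$ on these edges, because a distance of
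at most $r<p_jp_{j'}$ that is divisible by $p_j$ and $p_{j'}$ is zero. Hence
$g_P\le2^{-r\eta n/4}\le2^{-\lambda n}$, and the detector accepts.

Thus $\Ex/D^*\ge(1-\eta)/(d/q+\rho/\lambda)$. As $p_1\to\infty$ we have
$\rho/\lambda\to0$. Then let $\eta\to0$ and $d/q\to1-\eps$.
\end{proof}

\appendices

\section{Preliminaries}\label{app:prelim}

\begin{theorem}[Adversarial Chernoff-Stein lemma {\cite[Theorem~2]{BHLP}}]
\label{thm:bhlp}
Let $\mathcal P$ and $\mathcal Q$ be closed convex sets of distributions on a finite
set. Suppose an adversary picks the distribution of each observation from $\mathcal P$
under $H_0$ and from $\mathcal Q$ under $H_1$. For every $\eps\in(0,1)$, the optimal
type-II error exponent is $\min_{p\in\mathcal P,\,q\in\mathcal Q}D(p\|q)$.
\end{theorem}

A \emph{subgroup test} consists of a finite set of generators, a finite set $\cK$ of
words in the generators and their inverses, and a rational-valued function
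$\Gamma:2^{\cK}\to[0,1]$. (In \cite{BCLV} a test is a distribution on challenges, and
$\Gamma$ is their average.) Let $\pi$ assign a permutation $\pi_g$ of $[n]$ to each
generator $g$, and extend it to words by composition. Put
\[
\val(\pi)=\frac1n\sum_{i=1}^n\Gamma\big(\{w\in\cK:\pi_w(i)=i\}\big).
\]
The \emph{value} of the test, called the sofic value in \cite{BCLV}, is the supremum of
$\val(\pi)$ over all $n$ and $\pi$.

\begin{theorem}[{\cite[Section~7, Theorems~7.3 and~7.4]{BCLV}}, \cite{BCV}]
\label{thm:bclv}
From a Turing machine one can compute a subgroup test whose value is $1$ if the machine
halts, and is less than $1$ otherwise.
\end{theorem}

The next lemma is an instance of Ahlswede's elimination technique \cite{Ahl}.

\begin{lemma}\label{lem:match}
Fix $q$ and $\delta>0$. For all large even $n$ there is a list of $n^2$ perfect
matchings of $[n]$ with the following property. Color $[n]$ with $q$ colors in any way,
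and let $\tau$ be the frequency of the most common color. Then all but a fraction
$\delta$ of the matchings have at least $(1-\tau-\delta)n/2$ edges whose ends have
different colors.
\end{lemma}
\begin{proof}
In a uniformly random matching, each edge has this property with probability at least
$1-\tau$, and the indicators for two edges have covariance $O(1/n)$. By Chebyshev's
inequality, the matching fails with probability at most $\delta/2$ for large $n$. Draw
$n^2$ matchings independently. By Hoeffding's inequality, more than a fraction $\delta$
of them fail with probability at most $e^{-\delta^2n^2/2}$. Take a union bound over the
$q^n$ colorings.
\end{proof}

\section{Proof of Lemma~\ref{lem:perm}}\label{app:perm}

We will impose entropy conditions that force certain random sign sequences to be close
to coordinate permutations of one another. The permutations appear after conditioning
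on sparse noisy observations, as in the pinning method of Montanari \cite{Mon}.

We may assume that every generator occurs in a word of $\cK$. By M\"obius inversion,
there are computable rationals $\gamma_U$ with
$\val(\pi)=\sum_{U\subseteq\cK}\gamma_U\fix_U(\pi)$. Here $\fix_U(\pi)$ is the fraction
of points fixed by every word in $U$.

\subsection{The conditions}

An input symbol is a tuple of signs $\pm1$. It has components $R^g,\tilde R^g$ for each
generator $g$, and $T^{w,0},\dots,T^{w,|w|}$ for each $w\in\cK$. If $\phi$ is a product
of components, $\phi_i$ denotes its value at $X_i$. The $l$-th letter of $w$ defines a
\emph{step} $(F,\tilde F,g)$. This is $(T^{w,l-1},T^{w,l},g)$ if the letter is $g$, and
$(T^{w,l},T^{w,l-1},g)$ if it is $g^{-1}$. We use three collections.
\begin{itemize}
\item The \emph{links} are $(R^g,\tilde R^g)$ for each $g$, and $(F,\tilde F)$ and
$(FR^g,\tilde F\tilde R^g)$ for each step.
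\item The \emph{blocks} are $(F,R^g)$ and $(\tilde F,\tilde R^g)$ for each step, and
the tuple $(T^{w,0})_{w\in\cK}$.
\item The \emph{features} are the members of links and the products
$\Psi^U=\prod_{w\in U}T^{w,0}T^{w,|w|}$ for $U\subseteq\cK$.
\end{itemize}
List every feature twice, as $\phi^1,\dots,\phi^p$.

A \emph{probe} of a sign is a copy of it, flipped independently with probability $1/4$.
Two probes of a uniform sign have mutual information $\iota=1-h(3/8)$. Fix a rational
$\theta>0$. For $t\in[0,\theta]^p$, take at each \emph{site} $(a,i)\in[p]\times[n]$ an
independent Poisson$(t_a)$ number of probes of $\phi^a_i$. Let
\[
\Phi(t)=H(\text{probes}\mid\text{numbers of probes},Z).
\]
Now draw $t$ uniformly from $[0,\theta]^p$, and let $\omega$ consist of $t$, $Z$, the
numbers of probes and the probes. Write $O(\cdot)$ and $O'(\cdot)$ for further
independent probes, and set
\[
\mathsf H(\phi)=\frac1n\sum_iH\big(O(\phi_i)\,\big|\,\omega\big),\qquad
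\mathsf I(\phi,\phi')=\frac1n\sum_{i,j}I\big(O(\phi_i);O'(\phi'_j)\,\big|\,\omega\big).
\]
We say that $(n,X^n,Z)$ satisfies $\mathrm C(\theta,\delta)$ if the following hold.
\begin{enumerate}
\item[(C1)] $\frac1nH(\Lambda^n|Z)\ge|\Lambda|-\delta$ for every block $\Lambda$, where
$|\Lambda|$ is its number of components.
\item[(C2)] $\mathsf I(\phi,\phi')\ge\iota-\delta$ for every link $(\phi,\phi')$.
\item[(C3)] $\mathsf I(\phi,\phi)\le\iota+\delta$ for every member $\phi$ of a link.
\item[(C4)] $\sum_U\gamma_U\,\dfrac{1-\mathsf H(\Psi^U)}{1-h(1/4)}\ge1-\delta$.
\end{enumerate}

These conditions can be expressed through entropies of finitely many channels. For a
Poisson$(t)$ variable $N$ and a function $u$ of at most linear growth,
$\frac{d}{dt}\E u(N)=\E[u(N+1)-u(N)]$. Applying this at each site shows that
$n\mathsf H(\phi^a)$ is the average of $\partial_a\Phi$ over the cube $[0,\theta]^p$.
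Similarly, for $a\ne b$, $n\mathsf I(\phi^a,\phi^b)$ is the average of
$-\partial_a\partial_b\Phi$. (The double listing covers $\mathsf I(\phi,\phi)$.) After
integrating in $t_a$, or in $t_a$ and $t_b$, each of $\mathsf H$ and $\mathsf I$ is a
signed sum of averages of $\Phi/n$ over faces of the cube, divided by $\theta$ or
$\theta^2$.

Adding one probe changes the entropy by at most one bit. So if the numbers of probes
are replaced by numbers with other laws, coupled so that $\E|N-N'|\le\zeta$ at each
site, then $\Phi/n$ changes by at most $p\zeta$. We may therefore replace the face
averages by finite averages, and the Poisson laws by finitely supported rational laws,
with a computable and arbitrarily small error. Each resulting term is
$\frac1nH(Y^n|Z)$ minus a computable constant, where $Y$ is the output of the rational
channel that reports the numbers of probes and the probes for one input symbol.

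Hence we can compute rational channels $V_1,\dots,V_m$ such that, in each of
(C1)--(C4), the difference of the two sides at $\delta=0$ is within $\theta$ of a known
rational affine function of $(\frac1nH(Y_j^n|Z))_{j\le m}$. This holds uniformly in
$n$, $X^n$ and $Z$.

\subsection{From permutations to inputs}

Let $\Delta=4p(|\cK|+1)$ and $\theta\le1/(2\Delta)$. We claim that if the test has
value $1$, then some input with constant $Z$ satisfies $\mathrm C(\theta,K\theta)$,
where the integer $K$ is computable from the test.

Choose $\pi$ with $\val(\pi)\ge1-\theta$. Let all $R^g_i$ and $T^{w,0}_i$ be
independent uniform signs, called \emph{keys}. Define the other components by
$\tilde R^g_i=R^g_{\pi_g(i)}$ and by $\tilde F_i=F_{\pi_g(i)}$ for each step
$(F,\tilde F,g)$. Then $T^{w,|w|}_i=T^{w,0}_{\pi_w(i)}$, and (C1) holds with
$\delta=0$.

The value at each site is a product of at most $2|\cK|+2$ keys, and each key occurs at
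no more than $2p$ sites. Call two sites adjacent if they share a key. A site is
adjacent to at most $\Delta$ sites, counting itself. Call a site \emph{active} if it
has a probe. Given $t$, sites are active independently, each with probability at most
$\theta$. With probability at least $1-\Delta\theta$, no site adjacent to a given site
is active, and then its keys are still uniform given $\omega$.

The sign $\Psi^U_i$ is $1$ if $U$ fixes $i$, and is uniform otherwise. Thus
$\mathsf H(\Psi^U)$ is within $\Delta\theta$ of $1-(1-h(1/4))\fix_U(\pi)$, which gives
(C4). For a link we have $\phi'_i=\phi_{\pi_g(i)}$. These $n$ terms alone give
$\mathsf I(\phi,\phi')\ge(1-\Delta\theta)\iota$, which is (C2).

In $\mathsf I(\phi,\phi)$, each diagonal term is at most $\iota+\Delta\theta$. For
$i\ne j$, the signs $\phi_i$ and $\phi_j$ have no key in common. They are independent
given $\omega$ unless their sites are joined by a path through $l\ge1$ distinct active
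sites. For fixed $i$, the expected number of such $j$ is at most
$\sum_{l\ge1}\Delta^{l+1}\theta^l\le2\Delta^2\theta$. This gives (C3) and proves the
claim.

\subsection{From inputs to permutations}

We claim that if a sequence of triples $(n,X^n,Z)$ satisfies
$\mathrm C(\theta,\delta)$ with $\theta,\delta\to0$, then the test has value $1$. Here
$o(n)$ means $n$ times a quantity that tends to $0$ along the sequence. Write
$\av{\cdot}$ and $\Cov$ for mean and covariance given $\omega$, and $\E$ for the
average over $\omega$.

\emph{Step 1: products of signs in a block are nearly unbiased.}
The expected number of probes is at most $p\theta n$. So (C1) gives
$H(\Lambda^n|\omega)\ge|\Lambda|n-o(n)$ for every block $\Lambda$. Let
$\chi_1,\chi_2,\dots$ be products of nonempty sets of signs from $\Lambda^n$, with each
sign used in at most two products. The sets may depend on $\omega$. By Shearer's
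inequality, given $\omega$, the divergences of the $\chi_l$ from the uniform
distribution sum to at most twice the divergence of $\Lambda^n$ from the uniform
distribution. Pinsker's inequality then gives
\begin{equation}\label{eq:unbiased}
\E\sum_l\av{\chi_l}^2=o(n).
\end{equation}
In particular, $\E\sum_i\av{\phi_i}^2=o(n)$ for every member $\phi$ of a link.

\emph{Step 2: each link is nearly a signed permutation.}
If two signs have means $\mu,\mu'$ and covariance $c$, their probes have the joint law
\[
\tfrac14\big(1+\tfrac{u\mu}2\big)\big(1+\tfrac{u'\mu'}2\big)+\tfrac{uu'c}{16},
\qquad u,u'=\pm1 .
\]
All four probabilities are at least $1/16$. Hence the mutual information of the probes
is $c^2\kappa(\mu,\mu',c)$, where $\kappa$ is continuous and positive on the compact
set of possible triples. Moreover, $\kappa(0,0,c)=(1-h(\frac12+\frac c8))/c^2$ is a
power series in $c^2$ with positive coefficients. It increases strictly with $|c|$ and
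equals $\iota$ at $|c|=1$.

Let $(\phi,\phi')$ be a link. By Step~1, the diagonal terms of $n\mathsf I(\phi,\phi)$
sum to $\iota n+o(n)$. Since $\kappa$ is bounded below, (C3) gives
\begin{equation}\label{eq:off}
\E\sum_{i\ne j}\Cov(\phi_i,\phi_j)^2=o(n),
\end{equation}
and the same holds for $\phi'$. Put $c_{ij}=\Cov(\phi_i,\phi'_j)$. For real matrices
$M$ and $M'$, the Frobenius norm satisfies
\[
\|M^{\mathsf T}M'\|^2=\operatorname{tr}(MM^{\mathsf T}M'M'^{\mathsf T})
\le\|M^{\mathsf T}M\|\,\|M'^{\mathsf T}M'\| .
\]
Take the columns to be the centered signs, viewed as vectors in $L^2$ given $\omega$.
With \eqref{eq:off} and the Cauchy--Schwarz inequality, we obtain, for any set $I$ of
rows depending on $\omega$,
\begin{equation}\label{eq:frob}
\E\sum_{i\in I}\sum_jc_{ij}^2\le\sqrt{\big(\E|I|+o(n)\big)\big(n+o(n)\big)} .
\end{equation}
The same bound holds for sets of columns.

Call row $i$ \emph{bad} if $|\av{\phi_i}|>\mu_0$, or if
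$|\Cov(\phi_i,\phi_{i'})|\ge1/4$ for some $i'\ne i$. Define bad columns using $\phi'$.
Let $\mu_0\to0$ slowly enough that the expected number of bad rows and columns is
$o(n)$. By \eqref{eq:frob}, they contribute $o(n)$ to $\E\sum c_{ij}^2$, and hence to
$n\mathsf I(\phi,\phi')$. Write $\sum'$ for the sum over the remaining entries. By
\eqref{eq:frob}, (C2) and the continuity of $\kappa$,
\[
\E{\sum}'c_{ij}^2\le n+o(n),\qquad
\E{\sum}'c_{ij}^2\,\kappa(0,0,c_{ij})\ge\iota n-o(n).
\]
Fix $\rho\in(0,1/10)$. As $\kappa(0,0,\cdot)$ is strictly increasing in $|c|$, the
entries with $|c_{ij}|\le1-\rho$ contribute $o(n)$ to the first sum. So the expected
number of remaining entries with $|c_{ij}|>1-\rho$ is at least $n-o(n)$.

No two of these entries share a row. Indeed, if $|c_{ij}|$ and $|c_{ij'}|$ exceed
$1-\rho$, then up to sign the centered $\phi'_j$ and $\phi'_{j'}$ are both within
$\sqrt{2\rho}$ of the centered $\phi_i$ in $L^2$, and have norm at least $1-\rho$. Thus
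$|\Cov(\phi'_j,\phi'_{j'})|\ge(1-\rho)^2-4\rho>1/4$, and column $j$ would be bad.
Likewise no two share a column.

Extend these entries to a permutation $\varpi$ of $[n]$, depending on $\omega$, and let
$\rho\to0$ slowly. For a sign $\xi$, write $d(\xi)=1-|\av{\xi}|$. We have shown that
\[
\E\sum_jd\big(\phi'_j\,\phi_{\varpi(j)}\big)=o(n),
\]
which we abbreviate to $\phi'\approx\phi\circ\varpi$. Note that
$d(\xi)=2\min_\pm\Pr(\xi\ne\pm1\mid\omega)$, so $d(\xi\xi')\le d(\xi)+d(\xi')$.
Relations $\approx$ can therefore be multiplied, composed and inverted.

\emph{Step 3: the permutations are consistent.}
Choose $\pi_g$ with $\tilde R^g\approx R^g\circ\pi_g$. For a step $(F,\tilde F,g)$,
Step~2 gives $\tilde F\approx F\circ\varpi$ and
$\tilde F\tilde R^g\approx(FR^g)\circ\varpi'$. Multiplying the three relations gives
$\E\sum_id(\chi_i)=o(n)$, where
\[
\chi_i=F_{\varpi(i)}F_{\varpi'(i)}R^g_{\pi_g(i)}R^g_{\varpi'(i)} .
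\]
If $\varpi(i)\ne\pi_g(i)$, then after cancellation $\chi_i$ is a nonempty product of
signs from the block $(F,R^g)$. Each sign occurs in at most two of these products. By
\eqref{eq:unbiased}, the sum of $|\av{\chi_i}|$ over such $i$ has expectation $o(n)$.
So the expected number of such $i$ is $o(n)$, and $\tilde F\approx F\circ\pi_g$.
Composing the steps of a word gives $T^{w,|w|}\approx T^{w,0}\circ\pi_w$.

\emph{Step 4: counting fixed points.}
Fix $U$, and now put $\chi_i=\prod_{w\in U}T^{w,0}_iT^{w,0}_{\pi_w(i)}$. By Step~3,
$\E\sum_id(\Psi^U_i\chi_i)=o(n)$. If $U$ fixes $i$, then $\chi_i=1$. The other $\chi_i$
are nonempty products from the block $(T^{w,0})_w$, and \eqref{eq:unbiased} applies to
them. Therefore
\[
\E\sum_i\Big||\av{\Psi^U_i}|-1\{U\text{ fixes }i\}\Big|=o(n).
\]
Given $\omega$, a probe of $\Psi^U_i$ has entropy
$h(\frac12+\frac14|\av{\Psi^U_i}|)$. Hence
$\mathsf H(\Psi^U)=1-(1-h(1/4))\,\E\fix_U(\pi)+o(1)$. Now (C4) gives
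$\E\val(\pi)\ge1-o(1)$, which proves the claim.

\subsection{The polytopes}

Take $\theta=1/(2\Delta q)$. Define $\Pi_q$ by the affine approximations to
(C1)--(C4) with slack $(K+1)\theta$, intersected with a rational cube that contains
$\cR$. The first claim gives (a). If $\Pi_q$ meets $\cR$, then some $(n,X^n,Z)$
satisfies $\mathrm C(\theta,(K+3)\theta)$, so the second claim gives (b).\hfill$\square$

\section{Proof of Lemma~\ref{lem:ladder}}\label{app:ladder}

We use one label for each face of the box. The difficulty is that the adversary may
change labels from one channel use to the next. Auxiliary inputs will make such changes
unprofitable.

Choose an integer $b\ge1$ that bounds all $|l_j|$ and $|u_j|$ and the logarithms of the
output alphabet sizes. Put $M=2m+1$, $r=12b$ and $L=Mr+2b$. An input symbol is
$(X,Z_1,\dots,Z_M)$ with $Z_k\in\{0,1\}^{2r}$. Write $Z_{\le k}=(Z_1,\dots,Z_k)$, and
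let $Y_j$ be the output of $V_j$ on $X$. The labels are as follows, where a dash denotes
a constant.
\[
\begin{array}{llcccl}\toprule
\text{label}&\text{level}&A&C&B&\text{cost}\\\midrule
\text{cap }k&1\le k\le M&-&Z_{\le k-1}&Z_k&L+r\\
\text{upper test }j&k=j+1&Z_{\le k}&-&Y_j&L-kr+u_j\\
\text{lower test }j&k=m+1+j&(Z_{\le k},Y_j)&-&-&L-kr-l_j\\\bottomrule
\end{array}
\]
Each cost is at least $\log|\mathcal B|$, and the pair is rational.

\emph{Proof of (b):} For $\eta>0$, choose $n$ and $P$ with $v_P(s)\ge n(L-\eta)$ for
all $s$. Apply this to constant sequences $s$. The caps give
$H(Z_k^n|Z_{\le k-1}^n)\le n(r+\eta)$, so $H(Z^n_{\le k})\le nk(r+\eta)$. The tests, at
their respective levels $k$, then give
\[
H(Y_j^n|Z^n_{\le k})\le n\big(u_j+(M+1)\eta\big)\quad\text{(upper)},\qquad
H(Y_j^n|Z^n_{\le k})\ge n\big(l_j-(M+1)\eta\big)\quad\text{(lower)}.
\]
Upper tests have $k\le m+1$ and lower tests have $k>m+1$. Since conditioning reduces
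entropy, both inequalities hold with $Z=Z^n_{\le m+1}$ as the conditioning variable.
Let $\eta\to0$.

\emph{Proof of (a):} Take an input whose entropy vector lies in the box, and let $X^n$
consist of many independent copies of it, with $n$ even. Put all caps in one
\emph{class}, and each test in a class of its own. Fix $\delta>0$. Independently of
$X^n$, choose a matching $\Theta$ uniformly from the list in Lemma~\ref{lem:match}, with
the classes as colors. On each edge, send an independent uniform value of
$(Z_1,\dots,Z_M)$ at both ends.

Fix $s$, and let $\tau$ be the frequency of its most common class. We have
$H(\Theta)\le2\log n$, and given $\Theta$ the $X$ and $Z$ inputs are independent.
Conditioning on $\Theta$ in \eqref{eq:v} therefore gives
\[
v_P(s)\ge nL-2\log n+v_Z+v_X .
\]
Here $v_Z$ consists of the entropies of the $Z$ parts given $\Theta$, and the multiples
of $r$ displayed in the costs. The term $v_X$ consists of the entropies of the $Y$
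parts, and the cost terms $u_j$ and $-l_j$.

To bound $v_Z$, give each label a triple $(k_1,k_2,k_3)$ that counts the variables
$Z_k$ in $A$, in $(A,C)$ and in $(A,C,B)$. The triple is $(0,k-1,k)$ for a cap and
$(k,k,k)$ for a test, and the cost term is $-r(k_1+k_2-k_3)$. The entropy part of
\eqref{eq:v} equals $H(A^n)+H(A^n,C^n)-H(A^n,C^n,B^n)$. So an edge whose ends have
triples $(k_1,k_2,k_3)$ and $(k_1',k_2',k_3')$ has entropy part
\[
2r\big(\max\{k_1,k_1'\}+\max\{k_2,k_2'\}-\max\{k_3,k_3'\}\big).
\]
Adding the two cost terms, its contribution is
\[
r\big(|k_1-k_1'|+|k_2-k_2'|-|k_3-k_3'|\big).
\]
This is $0$ within a class. It is at least $r$ for two different tests. For a test of
level $k\ge2$ and a cap, it is at least $r(k-1)\ge r$. By Lemma~\ref{lem:match},
\[
v_Z\ge r(1-\tau-2\delta)n/2=6b(1-\tau-2\delta)n .
\]

If $s$ lies in a single class, then $v_X\ge0$, because the entropy vector of $X^n$ lies
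in the box. In general, the entropy part of $v_X$ has the form $2H(A^n)-H(A^n,B^n)$.
Deleting or inserting the $Y$ output of one channel use, with its cost, changes $v_X$
by at most $3b$. So changing one label changes $v_X$ by at most $6b$, and
$v_X\ge-6b(1-\tau)n$.

Thus $v_P(s)\ge n(L-12b\delta)-2\log n$ for every $s$. Let $n\to\infty$ and then
$\delta\to0$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:fixed}}\label{app:fixed}

We add a tag to the input, together with an attack on the tag that uses up almost all
of the permitted type-I error. The attack exchanges the roles of the transmitter and
the adversary, as trans-symmetrizing attacks do \cite{CAVC,MSBDP}.

\subsection{The construction}

Put $\delta=1/(4q)$. First modify $\cN$ by replacing $(A,C)$ with a uniform value with
a small rational probability $\mu$. This changes each of $H(A^n)$, $H(A^n,C^n)$ and
$H(A^n,C^n,B^n)$ by at most $n(h(\mu)+\mu\log|\cY|)$. By Lemma~\ref{lem:formula}, we
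can compute $\mu$ so that the new entropic pair $\cM$ satisfies
$|D^*(\cM)-D^*(\cN)|\le\delta$. In $\cM$ under $H_1$, a uniformly random state produces
every output other than $\perp$ with probability at least some computable $w>0$,
whatever the input.

Choose a rational $\eta\in(0,1)$ with $\eta\log(1/w)\le\delta$. Then choose integers
$d<m$ with
\[
\frac1{\eta m}<\eps,\qquad 1-\eps<\frac dm\le\frac{1-\eps}{1-\delta/3}.
\]
Put $\eta'=\delta/(6m)$. Finally, choose $N$ so that $\lambda=N(L-3\delta)$ is an
integer, $\lambda\eta'\ge\log m+2$, and $N\delta\ge\log m+1$. Set $\lambda_q=\lambda$.

An input of $\cN_q$ is $(x,k)\in\cX^N\times\Z_m$, and we call $k$ the \emph{tag}. Under
$H_0$, the state consists of $N$ labels and an element $u\in\Z_m$. The output is
$(y,k,u)$, where $y$ is the output of $N$ uses of $\cM$ on $x$. Under $H_1$ there are
two kinds of state.
\begin{itemize}
\item A \emph{relay} state consists of $N$ states of $\cM$ under $H_1$ and an element
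$u$. The output is $(y,k,u)$, with $y$ produced by $\cM$ under $H_1$.
\item A \emph{swap} state is a triple $(y,k',u)$. If $k=u$, the output is $(y,k',u)$
with probability $2^{-\lambda}$ when $k'-u\in[d]$, and with probability $1$ when
$k'-u\notin[d]$. In all remaining cases the output is $\perp$.
\end{itemize}
For every input, a uniformly random relay state gives positive probability to every
output that is possible under $H_0$. So the exponent is finite.

\subsection{Achievability}

Suppose $D^*(\cN)\ge L$. By Proposition~\ref{prop:reg}, $\cM$ has schemes of length
$Nn$ with arbitrarily small type-I error and type-II error at most
$2^{-Nn(L-\delta-o(1))}$. We may assume that they reject on $\perp$. The transmitter
uses such a scheme, and repeats an independent uniform tag $K$. The detector rejects
unless it sees no $\perp$, the observed tags all have the same value $k$, and one of the
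following holds:
\begin{itemize}
\item $u^n$ is constant and $k-u_1\in[d]$;
\item $u^n$ is not constant, and $u_i=k$ for fewer than $\eta n$ indices $i$.
\end{itemize}
If these checks pass, it applies the detector for $\cM$. Under $H_0$ the checks fail
with probability $1-d/m$ if $u^n$ is constant. Otherwise they fail with probability at
most $1/(\eta m)$, by Markov's inequality. So the type-I error can be kept below $\eps$.

Fix a state sequence under $H_1$. If every state is a swap, acceptance requires $u^n$
to be constantly $K$ and $k'_i-u_i\in[d]$ for all $i$. This has probability at most
$2^{-\lambda n}$. Otherwise some state is a relay, so an accepted tag must equal $K$.
Each swap must then have $u_i=K$, and acceptance is possible only with fewer than
$\eta n$ swaps. Uniformly random states of $\cM$ would reproduce the values of $y$ at
the swaps with probability at least $w^{N\eta n}$. The acceptance probability is
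therefore at most
\[
w^{-N\eta n}\,2^{-Nn(L-\delta-o(1))}\le2^{-\lambda n}
\]
for large $n$. Thus $\Ex(\cN_q)\ge\lambda$.

\subsection{Converse}

Suppose $\Ex(\cN_q)\ge\lambda$. For large $n$, take a scheme $(P,f)$ with errors at
most $\eps$ and $\beta=2^{-n(\lambda-1)}$. Let $\nu$ be the law of the tag sequence
$K^n$, and $\nu_i$ its marginals. Let $z_i$ maximize the $m$-periodic function
$z\mapsto\sum_{a=1}^z(\nu_i(a)-1/m)$. Comparing $z_i$ with $z_i-1$ and with $z_i+d$
gives
\[
\nu_i(z_i)\ge1/m,\qquad \nu_i(z_i+[d])\le d/m .
\]
For $u\in\Z_m^n$, let $I(u)=\{i:u_i=z_i\}$. Since $\E|I(K^n)|\ge n/m$, the event
$|I(K^n)|\ge n/(2m)$ has probability at least $1/(2m)$. So we can fix $u$ with
$|I(u)|\ge n/(2m)$ and $\nu(u)\ge m^{-n}/(2m)$.

Let $F$ be the set of $k\in\Z_m^n$ such that $k_i-u_i\in[d]$ for all but at most
$\eta'n$ indices. If $k\in F$, then $k_i\in z_i+[d]$ for at least a fraction
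$1-2m\eta'=1-\delta/3$ of the indices in $I(u)$. By Markov's inequality,
\begin{equation}\label{eq:F}
\nu(F)\le\frac{d/m}{1-\delta/3}\le\frac{1-\eps}{(1-\delta/3)^2}.
\end{equation}
If $k\notin F$, swap states produce any given output $(y,k,u)$ with probability at
least $\nu(u)2^{-\lambda(1-\eta')n}$. Hence
\[
f(y,k,u)\le2m\cdot2^{n(\log m+1-\lambda\eta')}\le2m\cdot2^{-n}.
\]
So under $H_0$, with this $u$ and any labels, the event that the detector accepts and
$K^n\in F$ has probability at least $1-\eps-o(1)$. In particular
$\nu(F)\ge(1-\eps)/2$ for large $n$.

Condition $P$ on $K^n\in F$, and use the detector $f(\cdot,\cdot,u)$. This is a scheme
for $Nn$ uses of $\cM$ in which $K^n$ is also shown to the detector. By \eqref{eq:F},
its type-I error is at most $\delta$ for large $n$. By considering relay states, its
type-II error is at most $2\beta/(1-\eps)$. The proof of Lemma~\ref{lem:formula} applies
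with $K^n$ appended to $C$, and this increases \eqref{eq:v} by at most $n\log m$. So
\eqref{eq:dpi} gives, as $n\to\infty$,
\[
(1-\delta)(\lambda-1)\le ND^*(\cM)+\log m .
\]
Therefore $D^*(\cN)\ge(1-\delta)(L-3\delta)-2\delta$. If this holds for every $q$, then
$D^*(\cN)\ge L$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{FS} F.~Fangwei and S.~Shiyi, ``Hypothesis testing for arbitrarily varying
source,'' \emph{Acta Math. Sinica}, vol.~12, 1996.
\bibitem{BHLP} F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~R. Lee and Y.~Peres,
``Adversarial hypothesis testing and a quantum Stein's lemma for restricted
measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{Hay} M.~Hayashi, ``Discrimination of two channels by adaptive methods and its
application to quantum system,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{MSBDP} E.~Modak, N.~Sangwan, M.~Bakshi, B.~K. Dey and V.~M. Prabhakaran,
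``Hypothesis testing for adversarial channels: Chernoff-Stein exponents,''
arXiv:2304.14166.
\bibitem{BDS} B.~Bergh, N.~Datta and R.~Salzmann, ``Composite classical and quantum
channel discrimination,'' preprint, 2023.
\bibitem{CAVC} S.~Chaudhuri, N.~Sangwan, M.~Bakshi, B.~K. Dey and V.~M. Prabhakaran,
``Compound arbitrarily varying channels,'' in \emph{Proc. IEEE ISIT}, 2021.
\bibitem{Lami} L.~Lami, ``A doubly composite Chernoff-Stein lemma and its
applications,'' arXiv:2510.06342.
\bibitem{Fang} K.~Fang, M.~X. Cao, H.-C. Cheng, L.~Gao and M.~Hayashi, ``Minimax games
for quantum channel discrimination,'' arXiv:2609.09839.
\bibitem{Kor} J.~K\"orner, ``The concept of single-letterization in information
theory,'' in \emph{Open Problems in Communication and Computation}, Springer, 1987.
\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the
transmission capability of a communication channel uncomputable,'' \emph{Nature
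Commun.}, vol.~9, 2018.
\bibitem{BMZ} A.~Bhattacharyya, A.~Mehta and Y.~Zhao, ``On the undecidability of
quantum channel capacities,'' arXiv:2601.22471.
\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information
inequalities, and conditional independence implication,'' arXiv:2205.11461.
\bibitem{Yas} G.~Yashfe, ``On the recognition problem for limits of entropy
functions,'' arXiv:2509.06302.
\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky and T.~Vidick, ``The Aldous--Lyons
conjecture I: Subgroup tests,'' arXiv:2408.00110.
\bibitem{BCV} L.~Bowen, M.~Chapman and T.~Vidick, ``The Aldous--Lyons conjecture II:
Undecidability,'' arXiv:2501.00173.
\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen,
``MIP$^*$=RE,'' arXiv:2001.04383.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems
for Discrete Memoryless Systems}, 2nd~ed., Cambridge Univ. Press, 2011.
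\bibitem{Lov} L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans.
Inf. Theory}, vol.~25, 1979.
\bibitem{Alon} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica},
vol.~18, 1998.
\bibitem{AL} N.~Alon and E.~Lubetzky, ``Privileged users in zero-error transmission
over a noisy channel,'' \emph{Combinatorica}, vol.~27, 2007.
\bibitem{Hae} W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon
capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{Ahl} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily
varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~44, 1978.
\bibitem{Mon} A.~Montanari, ``Estimating random variables from random sparse
observations,'' \emph{European Trans. Telecommun.}, vol.~19, 2008.
\end{thebibliography}
\end{document}
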